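\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary bound for the exponent]{An elementary bound for the
exponent of a finite group with a fixed-point-free four-group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_4$ or $D_8$ act on a finite group $G$ so that a normal four-subgroup $V$
has no nontrivial fixed points, while the fixed points of an involution outside
$V$ form a group of exponent $e$. Romano and Shumyatsky bounded in terms of $e$
the exponent of $G$ in the first case and that of $G'$ in the second. We give a
short elementary proof of both theorems, with explicit bounds. It uses neither
Lie methods, nor powerful $p$-groups, nor the solution of the Restricted
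Burnside Problem.
\end{abstract}
\maketitle

\section{Introduction}

When a group $A$ acts on a finite group $G$, we write $C_G(A)$ for the subgroup
of fixed points. The exponent of $G$ can often be controlled by the exponents of
such subgroups. Khukhro and Shumyatsky \cite{KS} proved that if $A$ is
elementary abelian of order $q^2$ and acts coprimely, then the exponent of $G$
is bounded in terms of $q$ and the exponents of the subgroups $C_G(a)$ with
$1\neq a\in A$. Khukhro, Makarenko and Shumyatsky \cite{KMS} treated a Frobenius
group $FH$ whose kernel $F$ is cyclic and satisfies $C_G(F)=1$; here the bound
depends on $|FH|$ and the exponent of $C_G(H)$. For later results concerning a
single automorphism see \cite{RoS1,RoS2}.

This paper is about the case where the fixed-point-free subgroup is a
four-group, that is, a non-cyclic group of order 4. The next two theorems are
the main results of Romano and Shumyatsky \cite{RS}.

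\begin{theorem}\label{s4}
Let $A\cong S_4$ act on a finite group $G$. Let $V$ be the normal four-subgroup
of $A$ and $\alpha\in A\setminus V$ an involution. If $C_G(V)=1$ and
$C_G(\alpha)$ has exponent $e$, then $G$ has $e$-bounded exponent.
\end{theorem}

\begin{theorem}\label{d8}
Let the dihedral group $A\cong D_8$ of order 8 act on a finite group $G$. Let
$V$ be a four-subgroup of $A$ and $\alpha\in A\setminus V$ an involution. If
$C_G(V)=1$ and $C_G(\alpha)$ has exponent $e$, then $G'$ has $e$-bounded
exponent.
\end{theorem}

On the way to these they established a third one.

\begin{theorem}\label{v4}
Let a four-group $V$ act on a finite group $G$ with $C_G(V)=1$. If two distinct
involutions of $V$ have centralizers of exponent $e$, then $G'$ has $e$-bounded
exponent.
\end{theorem}

The proofs in \cite{RS}, which are the only earlier ones known to us, rest on a
nilpotency criterion for Lie algebras with a $D_8$-action. The criterion is
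transferred to groups by means of Lazard's theory and powerful $p$-groups. Both
Zelmanov's solution of the Restricted Burnside Problem \cite{Z1,Z2} and the
theorem of \cite{KS} are invoked. We will do without all of these tools, and
obtain the three theorems from a single statement.

\begin{theorem}\label{main}
Let $A$ be the product of two normal four-subgroups $V$ and
$W=\langle\alpha,\beta\rangle$, possibly equal, such that $z=\alpha\beta$ lies
in $V$. Let $A$ act on a finite group $G$. If $C_G(V)=1$ and the exponents of
$C_G(\alpha)$ and $C_G(\beta)$ divide $e$, then $[G,z]$ contains $G'$ and has
exponent dividing $e^3f(f(e))^6$, where $f(n)=n^{8n^2}$.
\end{theorem}

The proof has two ingredients. The first is a computation with $3\times3$ block
matrices (Section 2). For nilpotent $G$ it bounds the exponent of the normal
subgroup generated by the elements of order dividing $e$ that are fixed by some
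involution of $V$ (Section 3). The second is the observation that this subgroup
contains $C_G(W)$. So $W$ is fixed-point-free on the quotient, and the same
bound can be applied again with $W$ in place of $V$ (Section 4).

Several steps have precedents. Proposition \ref{ideal} is an associative
counterpart of the Lie algebra result quoted in \cite[Lemma 2.2]{RS}, where the
number $2m-1$ also appears. The comparison of $\gamma_{2c-1}$ with the derived
group of $\gamma_c$ in Lemma \ref{one} is a variant of a familiar device in the
theory of $p$-groups, cf.\ \cite{Kh,Sha}. From \cite{RS} we take the idea of
showing that $e$th powers are central, and also the reduction to the nilpotent
and metabelian cases. That reduction uses the only result we quote beyond basic
group theory, namely Bauman's theorem \cite{Ba}, \cite[Theorem 10.5.3]{Go}:
\emph{a finite group with a fixed-point-free four-group of automorphisms has
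nilpotent derived group}.

We say ``$e$-bounded'' of a quantity that is at most some function of $e$ alone.
The subgroup generated by the $e$th powers in a group $N$ is written $N^e$, and
$\gamma_i(N)$ is the $i$th term of its lower central series. The function $f$ is
always the one in Theorem \ref{main}.

\section{A criterion of nilpotency for ideals}

We first recall some standard facts. Let a finite $2$-group $B$ act on a group
$G$ of odd order, and let $X,Y$ be $B$-invariant normal subgroups. A
$B$-invariant coset has an odd number of elements, so it contains a fixed point.
Hence
\begin{equation}\label{cover}
C_{G/X}(B)=C_G(B)X/X,
\end{equation}
and in particular $G=[G,B]C_G(B)$. Applying the same remark to the coset
$Xg\cap Y$, where $g\in C_{XY}(B)$, we get
\begin{equation}\label{prod}
C_{XY}(B)=C_X(B)C_Y(B).
\end{equation}
Recall also that an involution acting on a finite group without nontrivial fixed
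points inverts every element, so that the group is abelian.

In this section the four-group $V=\{1,v_1,v_2,v_3\}$ acts on a finite group $G$
with $C_G(V)=1$, and $G_i=C_G(v_i)$. Counting orbits shows that $|G|$ is odd. If
$j\neq i$, then $v_j$ has no nontrivial fixed points in $G_i$. Thus \emph{$G_i$
is abelian and is inverted by $v_j$}.

Let $N$ be an abelian $V$-invariant subgroup of $G$, written additively. The
endomorphism $1+v_1+v_2+v_3$ maps $N$ into $C_N(V)$ and so is zero. It follows
that the endomorphisms
$$\varepsilon_i=\tfrac12(1+v_i),\qquad i=1,2,3,$$
are orthogonal idempotents with sum 1. The image of $\varepsilon_i$ is
$N\cap G_i$. This gives the following well-known factorization.

\begin{lemma}\label{fact}
If $G$ is nilpotent, then $G=G_iG_jG_k$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{lemma}
\begin{proof}
By \eqref{cover} and induction on the class, $G=G_iG_jG_kZ(G)$. As we have just
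seen, $Z(G)$ is the product of its intersections with $G_i$, $G_j$ and $G_k$.
These are central and can be absorbed into the first three factors.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{ideal}
Let $G$ be nilpotent and let $N$ be an abelian $V$-invariant normal subgroup of
$G$. Let $R$ be the ring of endomorphisms of $N$ spanned by those induced by the
elements of the semidirect product $GV$. Let $x\in G_1\cup G_2\cup G_3$ and
$s=x-x^{-1}\in R$. If $s^m=0$, then $(RsR)^{2m-1}=0$.
\end{proposition}
\begin{proof}
An element $g\in G_i$ commutes with $v_i$ and centralizes $N\cap G_i$, so
\begin{equation}\label{absorb}
g\varepsilon_i=\varepsilon_ig=\varepsilon_i\qquad(g\in G_i).
\end{equation}
We may assume that $x\in G_1$. Then $s\varepsilon_1=\varepsilon_1s=0$. Let
$\{i,j\}=\{2,3\}$. Since $v_i$ inverts $x$, we have $v_is=-sv_i$, whence
$\varepsilon_is=s(1-\varepsilon_i)=s\varepsilon_j$. Put
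$$R_+=\varepsilon_2R\varepsilon_2+\varepsilon_3R\varepsilon_3,\qquad
  R_-=\varepsilon_2R\varepsilon_3+\varepsilon_3R\varepsilon_2.$$
Thus $s\in R_-$ and $sRs=s(R_++R_-)s$. Also, $R_+R_-$ and $R_-R_+$ lie in $R_-$.

We claim that $R_-s=sR_-$. Indeed, $v\varepsilon_j=\pm\varepsilon_j$ for
$v\in V$, and $G=G_iG_1G_j$ by Lemma \ref{fact}. So \eqref{absorb} shows that
$\varepsilon_iR\varepsilon_j$ is spanned by the elements
$\varepsilon_ig\varepsilon_j$ with $g\in G_1$. Such $g$ commute with $s$, and
therefore
$$(\varepsilon_ig\varepsilon_j)s=\varepsilon_igs\varepsilon_i
 =\varepsilon_isg\varepsilon_i=s(\varepsilon_jg\varepsilon_i).$$
This proves the claim. In particular $sR_-s\subseteq s^2R$.

Now $sRsRs$ is the sum of the three additive groups
$$sR_-sRs,\qquad s(R_+sR_+)s\subseteq sR_-s,\qquad
  sR_+sR_-s=s(R_+s)sR_-\subseteq sR_-sR_-.$$
Hence $sRsRs\subseteq s^2R$. It follows that $s^nR(sR)^2\subseteq s^{n+1}R$ for
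all $n\geq1$, and by induction $(sR)^{2m-1}\subseteq s^mR=0$.
\end{proof}

\section{Normal closures of fixed points}

In this section $A$ is a group of order 4 or 8 acting on a finite
\emph{nilpotent} group $G$, and $U$ is a four-subgroup of $A$, necessarily
normal, such that $C_G(U)=1$. We assume that the positive integer $e$ has the
following property:
\begin{equation}\label{star}
[N^e,G]\leq N'\quad\text{for every $A$-invariant normal subgroup $N$ of $G$.}
\end{equation}
Every multiple of $e$ then has the same property. Let $S_e(G,U)$ be the set of
all $x\in G$ that satisfy $x^e=1$ and are fixed by at least one involution of
$U$. This set is $A$-invariant.

\begin{lemma}\label{one}
If $x\in S_e(G,U)$, then $X=\langle x^{GA}\rangle$ has exponent dividing $f(e)$.
\end{lemma}
\begin{proof}
Write $A=U\cup Ua$ and put $y=x^a\in S_e(G,U)$. Each element of $U$ fixes or
inverts $x$, so $X$ is the normal closure of $\{x,y\}$ in $G$. Set $c=4e^2$ and
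$N=\gamma_c(X)$. We will apply Proposition \ref{ideal} to the action of $U$ on
$G/N'$ and to the subgroup $N/N'$. Let $R$ be the corresponding ring, and let
$s=x-x^{-1}$ and $t=y-y^{-1}$ in $R$.

By \eqref{star} we have $es=0$. So the additive group $T$ spanned by
$s,sx,\dots,sx^{e-1}$ has order at most $e^e<2^{e^2}$. The endomorphism
$s=x^{-1}(x^2-1)$ is nilpotent because $G$ is nilpotent. Hence the chain
$T\supseteq sT\supseteq s^2T\supseteq\cdots$ decreases strictly until it reaches
0, and it does so in fewer than $e^2$ steps. Thus $s^{e^2}=0$, and likewise
$t^{e^2}=0$. By Proposition \ref{ideal} the $(2e^2-1)$th powers of $RsR$ and
$RtR$ vanish. So the ideal $J=RsR+RtR$ satisfies $J^{c-1}=0$.

The elements $g\in G$ with $g-1\in J$ form a normal subgroup. It contains $x^2$
and $y^2$, and so it contains $X$, since $|G|$ is odd. Therefore
$$\gamma_{2c-1}(X)=[N,\underbrace{X,\dots,X}_{c-1}]\leq N'\leq\gamma_{2c}(X),$$
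which forces $\gamma_{2c-1}(X)=1$. Thus $X$ has class less than $8e^2$. As $X$
is generated by elements of order dividing $e$, each factor of its lower central
series has exponent dividing $e$. This gives the required bound.
\end{proof}

\begin{proposition}\label{all}
The normal closure $M$ of $S_e(G,U)$ in $G$ is $A$-invariant and has exponent
dividing $f(f(e))^3$.
\end{proposition}
\begin{proof}
By Lemma \ref{one}, $M$ is a product of $A$-invariant normal subgroups of
exponent dividing $f(e)$. Let $u\in U$ be an involution. By \eqref{prod} the
abelian group $C_M(u)$ is generated by elements of order dividing $f(e)$, so
$C_M(u)\subseteq S_{f(e)}(G,U)$. Lemma \ref{fact} now shows that any $g\in M$ is
a product of three elements of $S_{f(e)}(G,U)$. By Lemma \ref{one}, with $f(e)$
in place of $e$, the element $g$ lies in a product of three normal subgroups of
exponent dividing $f(f(e))$.
\end{proof}

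\section{Main results}

By \eqref{cover}, the hypotheses of Theorem \ref{main} pass to quotients of $G$
by $A$-invariant normal subgroups. They also pass to $A$-invariant subgroups. We
check that they imply \eqref{star}.

\begin{lemma}\label{central}
Under the hypotheses of Theorem \ref{main}, let $N$ be an $A$-invariant normal
subgroup of $G$. Then $[N^e,z]\leq N'$ and $[N^e,G]\leq N'$.
\end{lemma}
\begin{proof}
We may assume that $N'=1$. For $b\in N$ we have $bb^\alpha\in C_G(\alpha)$, so
$b^e(b^e)^\alpha=1$. Thus $\alpha$ inverts $N^e$. So does $\beta$, and hence $z$
centralizes $N^e$. Since $N^e$ is normal, it is centralized by $[G,z]$. It also
lies in the abelian group $C_G(z)$. So it is central in $G=[G,z]C_G(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=[G,z]$. Since $G=KC_G(z)$ and $C_G(z)$ is abelian, we have
$G'=[K,G]\leq K$.

First let $G$ be nilpotent, and let $M$ be the normal closure of $S_e(G,V)$. The
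elements of $C_G(W)$ have order dividing $e$ and are fixed by $z\in V$, so
$C_G(W)\leq M$. By \eqref{cover}, $W$ acts fixed-point-freely on $G/M$. Let
$L/M$ be the normal closure of $S_e(G/M,W)$ in $G/M$. By Lemma \ref{central},
Proposition \ref{all} applies to $G$ with $U=V$ and to $G/M$ with $U=W$. Hence
$L$ has exponent dividing $f(f(e))^6$. Now $L$ contains $C_G(\alpha)$ and
$C_G(\beta)$. So both $\alpha$ and $\beta$ are fixed-point-free on $G/L$ and
invert it. Their product $z$ acts trivially on $G/L$, that is, $K\leq L$.

Now let $G$ be arbitrary. By Bauman's theorem $G'$ is nilpotent, so the case
just treated shows that $G''\leq[G',z]$ has exponent dividing $f(f(e))^6$. It
remains to prove that $K^{e^3}=1$ when $G''=1$.

Lemma \ref{central} with $N=G$ gives $K^e\leq G'$, and with $N=G'$ it gives
$(G')^e\leq Z(G)$. Let $x\in K$ and $y\in G$. Then $x^e$ belongs to the abelian
normal subgroup $G'$, while $x^{e^2}$ and $[x,y]^e$ are central. Hence
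$$1=[x^{e^2},y]=[x^e,y]^e=\prod_{i=0}^{e-1}\bigl([x,y]^e\bigr)^{x^i}
   =[x,y]^{e^2}.$$
So the abelian group $G'=[K,G]$ has exponent dividing $e^2$, and $K^{e^3}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{v4}]
Apply Theorem \ref{main} with $A=V=W$, taking for $\alpha$ and $\beta$ the two
given involutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{d8}]
The central involution $z$ of $A$ lies in $V$. The involution $\beta=\alpha z$
is conjugate to $\alpha$, so $C_G(\beta)$ has exponent $e$ as well. Thus Theorem
\ref{main} applies with $W=\langle\alpha,\beta\rangle$, and $[G,z]\geq G'$ has
$e$-bounded exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s4}]
The subgroup $V\langle\alpha\rangle$ is dihedral of order 8. Let $z$ be its
central involution. We have just seen that $[G,z]$ has $e$-bounded exponent. The
same holds for $[G,v]$, where $v$ is another involution of $V$, because $v$ and
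$z$ are conjugate in $A$. Since $C_G(V)=1$, the group $G=[G,V]$ is the product
of the two normal subgroups $[G,z]$ and $[G,v]$, and so has $e$-bounded
exponent.
\end{proof}

\end{document}
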